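\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,mathtools,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmrk}[thm]{Remark}
\newtheorem{quest}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\RR}{\mathbb R}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\hd}{\hat d}
\newcommand{\eps}{\varepsilon}
\newcommand{\cC}{\mathcal C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\newcommand{\cG}{\mathcal G}
\newcommand{\cT}{\mathcal T}
\newcommand{\jp}[1]{\langle #1\rangle}

\title[Density of Vacuum Space-Times]{Vacuum Space-Times are Dense for the Intrinsic Timed-Hausdorff Distance}
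\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every null compactifiable space-time, of any dimension and with no condition on its curvature, is a limit of smooth ten dimensional vacuum space-times with respect to the intrinsic timed-Hausdorff distance of Sakovich-Sormani. In dimension $3+1$ we construct compact time-symmetric vacuum initial data sets which converge uniformly to smooth vacuum data, but whose future developments do not converge to the development of the limit. This disproves the Gromov-Hausdorff based versions of a stability conjecture of Sakovich-Sormani. Both results use gravitational waves of arbitrarily small energy which focus on a line and make it short for an instant. We close with open questions.
\end{abstract}

\maketitle
\tableofcontents

\section{{\bf Introduction}}\label{sec:intro}

When a space-time is obtained as a limit of solutions to the Einstein equations, one hopes that it inherits some of their physics. In Riemannian geometry the analogous hope is well founded: Gromov-Hausdorff limits of manifolds with a lower Ricci curvature bound have the rich structure found by Cheeger-Colding \cite{ChCo}.

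Sakovich and Sormani proposed a Lorentzian counterpart of this convergence in \cite{SS}. They convert a space-time into a compact metric space with a time function, using the cosmological time of Andersson-Galloway-Howard \cite{AGH} and the null distance of Sormani-Vega \cite{SV}. They compare two such spaces using their intrinsic timed-Hausdorff distance, $d_{\tau-H}$, and prove that it is definite. Their goal is to study the stability of solutions to the Einstein equations, which leads to two basic questions:
\begin{itemize}
\item Which space-times are limits of vacuum space-times?
\item If vacuum initial data sets converge, do their future developments converge?
\end{itemize}
Our main theorem answers the first question. The terminology is reviewed in Section~\ref{sect:back}.

\begin{thm}\label{thm:dense}
Let $(N,g)$ be any null compactifiable space-time, of any dimension. There are smooth causally-null-compactifiable space-times, $(N_j,g_j)$, of dimension $9+1$, such that $\Ric(g_j)=0$ and
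\be
d_{\tau-H}\Big((\bar N_j,\hd_{g_j},\tau_{g_j}),(\bar N,\hd_g,\tau_g)\Big)\to0 .
\ee
\end{thm}

For example, the limit may be a closed $3+1$ dimensional dust universe with a big bang, or a cosmic strip in de Sitter space. It may violate the null energy condition everywhere, and its dimension may be larger than ten. In particular we have the following.

\begin{cor}\label{cor:closed}
Suppose a class of compact timed-metric-spaces is closed under timed-Hausdorff convergence and contains all ten dimensional causally-null-compactifiable vacuum space-times. Then it contains every null compactifiable space-time.
\end{cor}

So no weak form of the Einstein equations, or of an energy condition, can hold for these vacuum space-times, pass to timed-Hausdorff limits, and still exclude a single space-time.

Sakovich-Sormani conjectured a positive answer to the second question for compact initial data sets whose second fundamental forms tend to zero \cite[Section 6.3]{SS}. They proposed several notions of convergence for the developments, including $d_{\tau-H}$ and their future-developed distance, $d_{FD-HH}$. Both of these dominate the Gromov-Hausdorff distance. Our second theorem shows that both versions of the conjecture fail in dimension $3+1$.

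\begin{thm}\label{thm:unstable}
There are smooth scalar flat metrics, $h_j$ and $h_\infty$, on $M={\mathbb S}^2\times{\mathbb S}^1$ such that $h_j\to h_\infty$ uniformly and the following holds. The cosmic strips, $N_j=\tau_j^{-1}(0,2)$ and $N_\infty=\tau_\infty^{-1}(0,2)$, in the future vacuum developments of $(M,h_j,0)$ and $(M,h_\infty,0)$ are causally-null-compactifiable, but no subsequence of $(\bar N_j,\hd_{g_j})$ converges to $(\bar N_\infty,\hd_{g_\infty})$ in the Gromov-Hausdorff sense.
\end{thm}

These developments are smooth well beyond the strips, so the failure is not caused by a singularity. We do not prove Theorem~\ref{thm:dense} with $3+1$ dimensional $N_j$, and our $N_j$ there are pasts of compact sets rather than spatially closed space-times. See Section~\ref{sect:open}.

Earlier work on these distances includes the convergence theorems of Allen-Burtscher and Prados-Abad--Zoghlami \cite{AB}\cite{PZ}, the compactness theorem of Che-Perales-Sormani \cite{CPS}, and the study of causality in limits by Che-Perales \cite{CP}. Under stronger notions of convergence, limits of vacuum space-times are very restricted. Burnett conjectured that high frequency limits solve the Einstein-massless Vlasov system \cite{Burnett}. Green-Wald proved that they have traceless stress-energy obeying the weak energy condition \cite{GW}, and Huneau-Luk proved the conjecture in generalized wave coordinates \cite{HL}. Mondino-Ryborz-S\"amann proved the stability of timelike Ricci bounds under $C^0$ limits \cite{MRS}. In the opposite direction, Gigli-Graf-McCann-Ohanyan-Woolgar-Zanardini found Ricci flat space-times whose unmeasured Lorentzian Gromov-Hausdorff limit contains a line but does not split \cite{GGM}.

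The idea of making a curve short at almost no cost comes from the study of scalar curvature. See the sewing of Basilio-Dodziuk-Sormani \cite{BDS} and especially the logarithmic drawstrings of Lee-Naber-Neumayer and Kazaras-Xu \cite{LNN}\cite{KX}. The passage through graphs follows the idea of Cassorla's approximation of length spaces by surfaces \cite{Cassorla}. Large amplitude Einstein-scalar field waves, related to those in Section~\ref{sect:wave}, were constructed in dimension $3+1$ by Luk-Oh-Yang \cite{LOY}. What is new here is that drawstrings are produced by the vacuum evolution itself, at as many prescribed places and times as we wish, and that this suffices to prescribe the limit together with its causal structure.

In Section~\ref{sect:four} we prove three lemmas on the null distance and then prove Theorem~\ref{thm:unstable} using Einstein-Rosen waves. In Section~\ref{sect:wave} we construct a global ten dimensional vacuum wave which shrinks a line by an arbitrarily large factor at one instant. In Section~\ref{sect:wires} we prove that any finite number of these waves can be superposed. In Section~\ref{sect:dense} we arrange the lines into a network which imitates the given space-time, and prove Theorem~\ref{thm:dense}.

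\section{{\bf Background}}\label{sect:back}

\subsection{{\bf Review of Cosmological Time and the Null Distance}}

A space-time, $(N,g)$, is a smooth connected time-oriented Lorentzian manifold. Its {\bf cosmological time}, $\tau(p)=\tau_g(p)$, is the supremum of the lengths of future causal curves ending at $p$. It is {\bf regular} if it is finite and tends to $0$ along every past inextendible causal curve. In that case $\tau$ is locally Lipschitz and strictly increasing along future causal curves. Moreover every point is the endpoint of a {\bf generator}, which is a unit speed timelike geodesic with $\tau(\gamma(s))=s$ for $s\in(0,\tau(p)]$ \cite{AGH}.

A {\bf zigzag} is a piecewise smooth curve whose pieces are future or past causal. Its null length is the sum of $|\Delta\tau|$ over the pieces. The {\bf null distance}, $\hd_g(p,q)$, is the infimum of the null lengths of zigzags in $N$ from $p$ to $q$. When $\tau$ is regular, this is a metric inducing the manifold topology. The function $\tau$ is $1$-Lipschitz, and $\hd_g=|\Delta\tau|$ for causally related points \cite{SV}.

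As in \cite{SS}, $(N,g)$ is {\bf null compactifiable} if $\tau$ is regular and bounded and the metric completion, $(\bar N,\hd_g)$, is compact. It is {\bf causally-null-compactifiable} if in addition
\be\label{eq:encode}
p\in J^+(q)\iff \tau(p)-\tau(q)=\hd_g(p,q).
\ee
Galloway proved that (\ref{eq:encode}) holds if $\tau$ is regular and $J^-(p)\cap S$ has compact closure in $S$ for every level set $S$ of $\tau$ and every $p\in J^+(S)$ \cite{Galloway}.

\subsection{{\bf Review of the Timed-Hausdorff Distance}}

A compact timed-metric-space, $(X,d,\tau)$, is a compact metric space with a $1$-Lipschitz function. A dense sequence, $x_1,x_2,\dots$, defines a timed-Fr\'echet map,
\be
x\mapsto(\tau(x),d(x_1,x),d(x_2,x),\dots)\in\ell^\infty,
\ee
which is distance preserving. The distance $d_{\tau-H}$ between two spaces is the infimum of the Hausdorff distances between the images of such maps \cite{SS}.

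\begin{lem}\label{lem:nets}
Suppose finitely many points, $x_k\in X$ and $y_k\in Y$, are $\delta$-dense in two compact timed-metric-spaces, and that $|d(x_k,x_l)-d(y_k,y_l)|\le\delta$ and $|\tau(x_k)-\tau(y_k)|\le\delta$ for all $k,l$. Then $d_{\tau-H}(X,Y)\le5\delta$.
\end{lem}

\begin{proof}
Call $x$ and $y$ related if $d(x,x_k)\le\delta$ and $d(y,y_k)\le\delta$ for some $k$. Every point is related to some point, and the relation distorts distances and times by at most $5\delta$. Choose a sequence of related pairs whose two projections are dense. The resulting timed-Fr\'echet maps send related points to points at most $5\delta$ apart.
\end{proof}

\subsection{{\bf Review of Some Inequalities}}\label{sect:ineq}

On $\RR^8$ we write $\rho=|x|$, $\jp\rho=(1+\rho^2)^{1/2}$, and $\|\cdot\|_p$ for the $L^p$ norm. We use Hardy's inequality,
\be
\|\rho^{-\theta}W\|_2\lesssim\|\rho^{1-\theta}\nabla W\|_2\qquad(\theta<4),
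\ee
and the Sobolev embeddings $\dot H^1\subset L^{8/3}$, $\dot H^2\subset L^4$ and $\dot H^3\subset L^8$. We also use the Gagliardo-Nirenberg-Moser estimates for compositions and products \cite[Chapter 13]{Taylor}, including
\be\label{eq:moser}
\|\nabla^iF\,\nabla^{k-i}W\|_r\lesssim\|F\|_{p_1}\|\nabla^kW\|_{q_1}+\|\nabla^kF\|_{p_2}\|W\|_{q_2},
\ee
where $1/r=1/p_1+1/q_1=1/p_2+1/q_2$.

Let $W$ be a rotation equivariant tensor field which decays at infinity. Then $|W|^q(\rho)\le q\int_\rho^\infty|W|^{q-1}|\nabla W|\,d\sigma$. Together with the inequalities of H\"older and Hardy, this gives
\be\label{eq:radial}
\begin{aligned}
\rho^{7/2}|W|&\lesssim\|W\|_{H^1},&\qquad \rho|W|&\lesssim\|W\|_{W^{1,7}},\\
\rho|W|&\lesssim\|\nabla^3W\|_2,&\qquad \rho^{1/2}|W|&\lesssim\|\rho^{-3/2}\nabla^2W\|_2 .
\end{aligned}
\ee
Finally, the dispersive estimate for the wave equation \cite{Brenner} gives an integer $k_0$ such that
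\be\label{eq:disp}
\|e^{it\sqrt{-\Delta}}F\|_7\lesssim\jp t^{-5/2}\|F\|_{W^{k_0,7/6}}.
\ee

\section{{\bf Focusing Waves in Dimension $3+1$}}\label{sect:four}

\subsection{{\bf Estimating the Null Distance along a Curve}}

The first lemma explains why a spacelike curve which is short for only an instant is a shortcut for the null distance.

\begin{lem}\label{lem:curve}
Let $\tau$ be a regular cosmological time and let $\sigma:[0,1]\to N$ be a smooth curve. For each $s$, let $u(s)$ be the unit tangent at $\sigma(s)$ of some generator of that point.
\begin{enumerate}
\item For almost every $s$ we have $(\tau\circ\sigma)'=-g(u,\sigma')$.
\item If $\delta>0$, $|g(u,\sigma')|\le\delta$ and $g(\sigma',\sigma')\le\delta^2$ for all $s$, then $\hd_g(\sigma(0),\sigma(1))\le7\delta$.
\end{enumerate}
\end{lem}

\begin{proof}
Take $q$ on the generator slightly before $\sigma(s)$. Adding $\tau(q)$ to the local Lorentzian distance from $q$ gives a smooth function near $\sigma(s)$. It touches $\tau$ from below at $\sigma(s)$, where its differential is $-g(u,\cdot)$. This proves (1) wherever the Lipschitz function $\tau\circ\sigma$ is differentiable.

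For (2), the vector $3\delta u+\sigma'$ is future timelike, because its squared norm is at most $(-9+6+1)\delta^2$. So for small $r>0$, the point $q$ at distance $3\delta r$ back along the generator of $\sigma(s)$ lies in the past of $\sigma(s+r)$. By (1), the zigzag from $\sigma(s)$ to $q$ to $\sigma(s+r)$ has null length at most $3\delta r+4\delta r$. Thus the continuous function $\hd_g(\sigma(0),\sigma(s))$ has upper right derivative at most $7\delta$.
\end{proof}

\subsection{{\bf Metrics which Converge except at Finitely Many Times}}\label{sect:except}

Let $\cC$ be either $[0,T]\times M$ with $M$ closed, or a truncated cone,
\be\label{eq:cone}
\cC=\{(t,x):\,0\le t\le T,\ |x|\le r_0+v(T-t)\}\subset\RR^{1+9}.
\ee
Let $g_\infty=-dt^2+h_t$ be a smooth metric on $\cC$. We say that smooth metrics $g_j$ {\bf converge tamely} to $g_\infty$ if the following two conditions hold.
\begin{itemize}
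\item The $g_j$ take values in a fixed compact set of Lorentzian forms for which $\partial_t$ is future timelike and the level sets of $t$ are spacelike. In the case of the cone, their causal vectors satisfy $|dx|<v|dt|$.
\item There are finitely many exceptional times in $(0,T)$ such that $g_j\to g_\infty$ uniformly on every closed time interval which avoids them.
\end{itemize}
Let $\tau_j$ be the $g_j$-Lorentzian distance from $\{t=0\}$. It is continuous and $\tau_j\le Ct$. For a compact set $K$ in the interior of $\cC$, write
\be
N_j(K)=I^-_{g_j}(K)\cap\{t>0\}.
\ee
The cosmological time of $N_j(K)$ is $\tau_j$. It is regular, and its generators leave $\{t=0\}$ orthogonally. We call the integral curves of $\partial_t$ vertical.

\begin{lem}\label{lem:cnc}
If $N_j(K)$ is connected, then it is causally-null-compactifiable.
\end{lem}

\begin{proof}
For $p\in N_j(K)$ and $s>0$, the set $J^-(p)\cap\tau_j^{-1}(s)$ is a compact subset of $N_j(K)$. So Galloway's theorem gives (\ref{eq:encode}).

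Take a small $\delta>0$. A point with $t<2\delta$ can be moved along a timelike curve towards $K$ until $t=2\delta$. Moving the compact set $J^-(K)\cap\{t\ge2\delta\}$ vertically down by $\delta$ gives a compact subset of $N_j(K)$. The changes of $\tau_j$ in these two moves tend to zero uniformly as $\delta\to0$. Thus $N_j(K)$ is totally bounded.
\end{proof}

\begin{lem}\label{lem:tame}
Suppose $g_j$ converge tamely to $g_\infty$.
\begin{enumerate}
\item We have $\tau_j\to t$ uniformly. The $h_t$-length of the spatial projection of a $g_j$-causal curve is at most $|\Delta t|+o(1)$.
\item If $p\ll q$ for $g_\infty$, then $p'\ll q'$ for $g_j$, for all large $j$ and all $p',q'$ in fixed neighborhoods of $p,q$.
\item Let $O$ be a connected open set, each of whose compact subsets lies in $N_j=N_j(K_j)$ for large $j$. Let $\hd_O$ be the null distance of $g_\infty$ and $t$, computed using zigzags in $O$. Then the null distance of $N_j$ satisfies $\hd_{g_j}\le\hd_O+o(1)$, uniformly on compact subsets of $O$.
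\end{enumerate}
\end{lem}

\begin{proof}
The function $\theta_j(t)=\sup_x|g_j-g_\infty|$ is bounded and $\int\theta_j\,dt\to0$. A $g_j$-causal curve parametrized by $t$ has spatial speed and rate of proper time at most $1+C\theta_j$. A vertical curve has rate of proper time at least $1-C\theta_j$. This proves (1).

A $g_\infty$-timelike curve can be slightly modified to be vertical near the exceptional times, and this can be done locally uniformly in its endpoints. The modified curves are $g_j$-timelike for large $j$, which proves (2).

For (3), take an almost optimal zigzag in $O$. By moving its corners slightly we may assume its pieces are timelike. Then (1) and (2) give the inequality for a fixed pair of points. Also by (1) and (2), for every $\delta>0$ each point of $O$ has a neighborhood of $\hd_{g_j}$-diameter less than $\delta$ for all large $j$. So the inequality is uniform on compact sets.
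\end{proof}

\subsection{{\bf The Developments of Converging Data Need Not Converge}}

We now prove Theorem~\ref{thm:unstable}.

\begin{proof}
We begin with the limit. The metric
\be\label{eq:hinf}
h_\infty=e^{-2\psi_0(\rho)}\big(d\rho^2+f(\rho)^2d\phi^2\big)+e^{2\psi_0(\rho)}dz^2
\ee
is scalar flat when $f''=-(\psi_0')^2f$. Take $f(0)=0$ and $f'(0)=1$. Take $\psi_0=\mu\,\xi(\rho/L)$, where $\xi$ is a smooth step from $0$ on $[0,1]$ to $1$ on $[2,3]$, and increase $\mu$ from $0$ until $f'(2L)$ first vanishes. Then $f$ is positive on $(0,3L]$ and constant on $[2L,3L]$. Reflecting across $\rho=3L$ and taking $z\in\RR/L{\mathbb Z}$, we obtain a smooth scalar flat metric on ${\mathbb S}^2\times{\mathbb S}^1$.

Changing $L$ only rescales this metric. So for a large $L\ge20$, the vacuum development of $(M,h_\infty,0)$ exists in Gaussian coordinates for $0\le t\le4$. By the symmetries of the data, which include the reflections in $\phi$ and $z$, it has the form
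\be
g_\infty=-dt^2+B_1^2d\rho^2+B_2^2d\phi^2+B_3^2dz^2
\ee
with $B_i=B_i(t,\rho)$. It is the Minkowski metric for $\rho\le L-4$.

Let $\zeta$ be a radial cutoff function equal to $1$ for $\rho\le1/2$ and to $0$ for $\rho\ge1$. Let $\Psi(t,\rho)$ solve the wave equation on $\RR^{1+2}$ with data $(\zeta,0)$, so that $|\Psi|\lesssim\jp t^{-1/2}$. Set
\be
\Psi_j(t,\rho)=-\frac3j\sum_{k=j+1}^{2j}\Psi(2^kt,2^k\rho),
\qquad
\psi_j(t,\rho)=\Psi_j(t-1,\rho)+\Psi_j(t+1,\rho).
\ee
The functions $\psi_j$ are even in $t$, uniformly bounded, and vanish for $\rho\ge|t|+2$. They tend to zero uniformly away from $t=\pm1$, while $\psi_j(1,0)\to-3$. The gradients of the $j$ summands of $\Psi_j$ have disjoint supports at $t=0$, and energy is scale invariant in two dimensions. Therefore
\be
\gamma_j(t,\rho)=\int_0^\rho\sigma\big((\partial_t\psi_j)^2+(\partial_\sigma\psi_j)^2\big)\,d\sigma\le E_j\le C/j,
\ee
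where the constant $E_j$ is the value of $\gamma_j$ for $\rho\ge|t|+2$.

For $\rho\le7$ and $0\le t\le 4$, let $g_j$ be the smooth vacuum metric of Einstein-Rosen \cite{ER},
\be
g_j=e^{2(\gamma_j-\psi_j)}(-dt^2+d\rho^2)+\rho^2e^{-2\psi_j}d\phi^2+e^{2\psi_j}dz^2 .
\ee
Use the same formula near the opposite axis. Between the two regions let
\be
g_j=e^{2E_j}(-dt^2+B_1^2d\rho^2)+B_2^2d\phi^2+B_3^2dz^2 .
\ee
This is vacuum because it is locally isometric to $e^{2E_j}g_\infty$. The formulas agree for $6\le\rho\le7$. So $g_j$ is a vacuum development of time-symmetric data $h_j$, with $h_j\to h_\infty$ uniformly, and $g_j$ converges tamely to $g_\infty$ with the single exceptional time $t=1$. For large $j$ the strip $N_j$ equals $N_j(\tau_j^{-1}(2))$, so Lemma~\ref{lem:cnc} applies to it, as it does to $N_\infty$.

Let $p$ and $q$ be the points on the axis $\rho=0$ with $t=1$ and with $z=0$ and $z=1$. Then $\hd_{g_\infty}(p,q)=1$. The field $\partial_z$ is Killing for $g_j$ and tangent to the initial surface, so it is orthogonal to every generator. Lemma~\ref{lem:curve} gives
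\be\label{eq:half}
\hd_{g_j}(p,q)\le7e^{\psi_j(1,0)}<1/2\qquad\textrm{for large }j.
\ee

Suppose a subsequence of the $\bar N_j$ converged to $\bar N_\infty$, with almost isometries $F_j:\bar N_j\to\bar N_\infty$. Pass to a further subsequence so that $F_j$ converges to a map $F$ on a countable dense subset of $N_\infty=(0,2)\times M$ containing $p$ and $q$. By Lemma~\ref{lem:tame}(3), $F$ is $1$-Lipschitz. Its image is dense, because every point of $N_j$ is joined to $[\delta,2-\delta]\times M$ by a vertical segment of null length at most $\delta+o(1)$, and Lemma~\ref{lem:tame}(3) is uniform on that set. So $F$ extends to a $1$-Lipschitz map of the compact space $\bar N_\infty$ onto itself. Such a map is an isometry \cite[Theorem 1.6.15]{BBI}, which contradicts (\ref{eq:half}).
\end{proof}

\section{{\bf A Focusing Wave in Ten Dimensions}}\label{sect:wave}

Einstein-Rosen waves decay too slowly to be easily superposed. In this section we construct a substitute with eight transverse directions. We use coordinates $(t,x,z)\in\RR\times\RR^8\times\RR$ and write $\eta$ for the Minkowski metric. Here $\nabla$ denotes derivatives in $x$, and $\partial$ denotes derivatives in $(t,x)$.

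\begin{thm}\label{thm:wave}
For every $A>0$ there is a smooth vacuum metric, $\eta+h$, on $\RR^{1+9}$ which is independent of $z$ and has the following properties.
\begin{enumerate}
\item It has no mixed time-space components, and $-(\eta+h)_{tt}$ and the spatial metric are bounded above and below.
\item For all $\alpha$ we have $\sup_t\|\partial^\alpha h(t)\|_{L^2(\RR^8)}<\infty$ and $|\partial^\alpha h|\lesssim\jp\rho^{-7/2}$.
\item For all $\alpha\ne0$ we have $\int_\RR\|\jp\rho\,\partial^\alpha h(t)\|_\infty\,dt<\infty$.
\item For all $\alpha$ we have $\|\jp\rho^2\partial^\alpha h(t)\|_\infty\to0$ as $|t|\to\infty$.
\item On the line $\{t=0,\,x=0\}$ we have $(\eta+h)(\partial_z,\partial_z)=e^{-2A}$.
\end{enumerate}
\end{thm}

\subsection{{\bf The Reduced Equations}}

We look for a metric of the form
\be\label{eq:ansatz}
\eta+h=e^{-2\psi/7}\hat g+e^{2\psi}dz^2,\qquad
\hat g=-bc\,dt^2+\frac bc\,d\rho^2+\rho^2g_{{\mathbb S}^7},
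\ee
where $\psi$, $b$ and $c$ are functions of $(t,\rho)$. By the Kaluza-Klein reduction, it is vacuum if and only if $\Box_{\hat g}\psi=0$ and $\Ric(\hat g)=\frac87\,d\psi\otimes d\psi$. Let
\be
\Pi=\partial_t\psi/c,\qquad U=(\nabla\psi,\Pi),\qquad\lambda=8/49 .
\ee
The $(t,t)$ and $(\rho,\rho)$ Einstein equations are equivalent to
\be\label{eq:ode}
\partial_\rho\log b=\lambda\rho|U|^2,\qquad\rho\,\partial_\rho c=6(b-c).
\ee
As in Christodoulou's work \cite{Chr}, we solve them by
\be\label{eq:bc}
b=\exp\Big(-\lambda\int_\rho^\infty\sigma|U|^2d\sigma\Big),\qquad c(t,x)=6\int_0^1\sigma^5b(t,\sigma x)\,d\sigma .
\ee
It follows that $\inf b\le c\le b\le1$ and
\be\label{eq:ell}
\nabla\log b=\lambda|U|^2x,\qquad\Delta c=6\lambda b|U|^2 .
\ee
The wave equation becomes
\be\label{eq:U}
\partial_tU=\cA(cU),\qquad\textrm{where }\cA(V,\Pi)=(\nabla\Pi,\dv V).
\ee
Note that $\cA^2=\Delta$ when $V$ is a gradient.

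The remaining Einstein equations follow from these. The $(t,\rho)$ equation states that
\be
Z=\partial_t\big(\rho^6(1-c/b)\big)-2\lambda\rho^7(c^2/b)\,\Pi\,\partial_\rho\psi
\ee
vanishes. By (\ref{eq:ode}) and (\ref{eq:U}) we have $\partial_\rho Z=-\lambda\rho|U|^2Z$, and $Z=0$ at $\rho=0$, so $Z\equiv0$. The angular equations then follow from the Bianchi identity.

We take the time-symmetric data
\be\label{eq:data}
\psi(0,x)=-\frac An\sum_{k=1}^n\zeta(2^{-k}x),\qquad\Pi(0,x)=0,
\ee
where $\zeta$ is the cutoff function used above, now on $\RR^8$. Then $\psi(0,0)=-A$, which gives (5). The summands have gradients with disjoint supports, and the $\dot H^4(\RR^8)$ norm is scale invariant. So
\be\label{eq:small}
\|\nabla^3U(0)\|_2^2=CA^2/n
\ee
is as small as we wish when $n$ is large.

System (\ref{eq:U}) is symmetric hyperbolic, with a coefficient $c\le1$ which is smoother than $U$ by (\ref{eq:ell}). The usual iteration gives a smooth radial solution with compact support in $x$, which continues as long as its Sobolev norms stay bounded. By time symmetry we need only consider $t\ge0$.

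\subsection{{\bf Global Existence}}

Define
\be
\cE_k(t)=\|\nabla^kU\|_2\quad(k\ge0),\qquad\cM_k(t)=\|\rho^{-3/2}\nabla^{k-1}U\|_2\quad(k\ge1).
\ee

\begin{lem}\label{lem:prod}
If $\cE_3\le1$, then $b$ and $c$ have a universal positive lower bound, $\|\nabla c\|_\infty\lesssim\cM_3^2$, and
\be\label{eq:prod}
\|\nabla^ic\;\nabla^{k+1-i}U\|_2\le C_k\,\cM_3^2\,\cE_k\qquad\textrm{for }k\ge1\textrm{ and }1\le i\le k+1 .
\ee
\end{lem}

\begin{proof}
Hardy's inequality gives $\int_0^\infty\rho|U|^2d\rho\lesssim\cE_3^2$ and $\int_0^\infty|U|^2d\rho\lesssim\cM_3^2$. The first bound controls $\log b$. The second controls
\be
|\nabla c|=6\lambda\rho^{-7}\int_0^\rho\sigma^7b|U|^2d\sigma .
\ee
Since $\rho|U|^2\lesssim\cM_3^2$ by (\ref{eq:radial}), the second bound also gives $\|U\|_{16}\lesssim\cM_3$.

We claim that
\be\label{eq:logb}
\|\nabla^{k-1}\log b\|_4\lesssim\cE_3\cE_k\qquad(k\ge2).
\ee
By (\ref{eq:ell}) there are two kinds of terms. The first kind is $x\,\nabla^iU\,\nabla^lU$ with $i\le l$ and $i+l=k-2$. By (\ref{eq:radial}) and the Sobolev inequality, its $L^4$ norm is $\lesssim\cE_{i+3}\cE_{l+2}$. The second kind is $\nabla^iU\,\nabla^lU$ with $i+l=k-3$, whose $L^4$ norm is $\lesssim\cE_{i+3}\cE_{l+3}$. In each case either the two indices are $3$ and $k$, or they lie between $3$ and $k$ and have sum $k+3$. Since $\cE_k$ is logarithmically convex in $k$, the claim follows. The same bound holds for $\nabla^{k-1}b$, because $\log b$ is bounded.

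Next we apply (\ref{eq:ell}), the Calder\'on-Zygmund inequality and (\ref{eq:moser}):
\be
\|\nabla^{k+1}c\|_{16/7}\lesssim\|U\|_{16}\|\nabla^{k-1}U\|_{8/3}+\|U\|_{16}\|U\|_8\|\nabla^{k-1}b\|_4\lesssim\cM_3\,\cE_k ,
\ee
where the term involving $\nabla^{k-1}b$ is absent when $k=1$. By (\ref{eq:moser}) again, the left side of (\ref{eq:prod}) is $\lesssim\|\nabla c\|_\infty\cE_k+\|\nabla^{k+1}c\|_{16/7}\|U\|_{16}$.
\end{proof}

\begin{lem}\label{lem:global}
If $n$ is large, then the solution is global, and for all $k\ge 1$,
\be\label{eq:global}
\sup_t\big(\cE_0+\cE_k\big)+\int_0^\infty\cM_k^2\,dt<\infty .
\ee
\end{lem}

\begin{proof}
We work on an interval $[0,t_1]$ on which $\cE_3\le1$ and $\int_0^{t_1}\cM_3^2\,dt\le1$. Let $\varphi=\nabla^{k-1}U$ and $\pi=\nabla^{k-1}\cA U$. Then
\be
\partial_t\varphi=c\pi+f_1,\qquad\partial_t\pi=c\Delta\varphi+f_2,
\ee
where $\|\nabla f_1\|_2+\|f_2\|_2\lesssim\cM_3^2\cE_k$ by Lemma~\ref{lem:prod}. Integrating by parts,
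\be
\frac12\frac d{dt}\int|\pi|^2+|\nabla\varphi|^2=\int\pi\cdot f_2+\nabla\varphi\cdot\nabla f_1 .
\ee
So Gronwall's inequality gives $\cE_k(t)\le C_k\cE_k(0)$. The same holds for $k=0$, since $|\frac d{dt}\cE_0^2|\lesssim\|\nabla c\|_\infty\cE_0^2$.

Now we use the multiplier of Morawetz \cite{Morawetz}, $P=\partial_\rho+\frac7{2\rho}$. It is antisymmetric, and $\|P\varphi\|_2\lesssim\|\nabla\varphi\|_2$. We have
\be
\int\pi\cdot P(c\pi)=\frac12\int(\partial_\rho c)|\pi|^2
\ee
and
\be
\int c\Delta\varphi\cdot P\varphi=-\int c\Big(\frac{|\nabla\varphi|^2-|\partial_\rho\varphi|^2}\rho+\frac{35}4\frac{|\varphi|^2}{\rho^3}\Big)+O\big(\|\nabla c\|_\infty\|\nabla\varphi\|_2^2\big).
\ee
Therefore
\be
\frac d{dt}\int\pi\cdot P\varphi\le-C^{-1}\cM_k^2+C_k\cM_3^2\cE_k^2,
\ee
and so $\int_0^{t_1}\cM_k^2\,dt\le C_k\cE_k(0)^2$. When $k=3$ and $n$ is large, (\ref{eq:small}) shows that these bounds strictly improve our two assumptions. So the assumptions, and the bounds for every $k$, hold for all time.
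\end{proof}

\subsection{{\bf Decay of the Wave}}

We now complete the proof of Theorem~\ref{thm:wave}. From here on, constants may depend on the solution.

\begin{proof}
Let $e_k=\sum_{i\le k}|\nabla^iU|^2$. This is a radial function, and $e_k\lesssim\jp\rho^{-7}$ by (\ref{eq:global}) and (\ref{eq:radial}). By induction on the number of time derivatives, (\ref{eq:bc}) and (\ref{eq:U}) show that all $\partial^\alpha b$ and $\partial^\alpha c$ are bounded and that $|\partial^\alpha U|^2\lesssim e_{|\alpha|}$. By (\ref{eq:ell}) and Newton's theorem on radial potentials,
\be\label{eq:newton}
|\partial^\alpha(c-1)|(t,x)\lesssim\int_{\RR^8}\max(|x|,|y|)^{-6}\,e_{|\alpha|}(t,y)\,dy .
\ee
As a function of $x$, the kernel has $L^{14/5}$ norm $C|y|^{-22/7}$. After multiplication by $\jp\rho^2$, it is $\lesssim|y|^{-4}+|y|^{-6}$. After multiplication by $\jp\rho$, its $L^2$ norm is $\lesssim|y|^{-1}+|y|^{-2}$. By Hardy's inequality and (\ref{eq:global}), the integral $\int|y|^{-\theta}e_k\,dy$ is integrable in time for $3\le\theta\le7$, and is bounded in time for $0\le\theta\le 2$. Thus, for all $\alpha$,
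\be\label{eq:cbounds}
\begin{gathered}
\|\partial^\alpha(c-1)\|_{14/5}+\|\jp\rho^2\partial^\alpha(c-1)\|_\infty\in L^1_t,\\
\|\jp\rho\,\partial^\alpha(c-1)\|_2\in L^\infty_t .
\end{gathered}
\ee

Write (\ref{eq:U}) as $\partial_tU=\cA U+\cA((c-1)U)$, and note that $6/7=5/14+1/2$. Duhamel's formula, (\ref{eq:disp}) and (\ref{eq:global}) give
\be
\|U(t)\|_{W^{k,7}}\lesssim\jp t^{-5/2}+\int_0^t\jp{t-s}^{-5/2}\|c(s)-1\|_{W^{k+k_0+1,14/5}}\,ds .
\ee
The right side is integrable in $t$. By (\ref{eq:radial}) and the Sobolev inequality,
\be\label{eq:Udecay}
\|\jp\rho\,\partial^\alpha U\|_\infty\in L^1_t\qquad\textrm{for all }\alpha .
\ee
Also $\|\psi\|_2$ is bounded. Indeed,
\be
\partial_t\psi=\Pi+(c-1)\Pi,\qquad\partial_t\Pi=\Delta\psi+\dv\big((c-1)\nabla\psi\big),
\ee
so the $L^2\times\dot H^{-1}$ norm of $(\psi,\Pi)$ grows at a rate $\lesssim\|c-1\|_\infty\cE_0\in L^1_t$. In particular $\psi$ is bounded, which gives (1).

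By (\ref{eq:ode}), $b=c+x\cdot\nabla c/6$ and $\hat g_{ij}=\delta_{ij}+x_i\partial_jc/(6c)$. So $h$ is a smooth function of $(\psi,\,c-1,\,x\otimes\nabla c)$ which vanishes at the origin. Now (2) and (3) follow from (\ref{eq:global}), (\ref{eq:cbounds}), (\ref{eq:Udecay}) and (\ref{eq:radial}). By (3), $\partial^\alpha h(t)$ converges uniformly as $t\to\infty$ to a limit which is constant in $x$. By (2) this limit is zero. Combining this with the pointwise bound in (2) gives (4).
\end{proof}

\section{{\bf Vacuum Space-Times with Many Short Lines}}\label{sect:wires}

From now on $x\in\RR^9$. A {\bf wire} is a set $\Gamma_i=\{t_i\}\times L_i$, where $L_i\subset\RR^9$ is a straight line. We write $\xi_i$ for its unit direction. Given finitely many wires, $\Omega_\kappa$ denotes the set of points at Euclidean distance at least $\kappa$ from all of them.

\begin{thm}\label{thm:wires}
Fix $A,T,r_0>0$ and finitely many wires with $0<t_i<T$ whose lines $L_i$ are pairwise disjoint. There is a cone $\cC$ as in (\ref{eq:cone}), and there are smooth vacuum metrics $g_R$ on $\cC$ which converge tamely to $\eta$ as $R\to\infty$, such that the following hold.
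\begin{enumerate}
\item The integrals $\int_0^T\sup_x|\partial g_R|\,dt$ are bounded.
\item For every $\kappa>0$, both $\sup_{\Omega_\kappa}|g_R-\eta|$ and $\int_0^T\sup_{x:\,(t,x)\in\Omega_\kappa}|\partial g_R|\,dt$ tend to zero.
\item On $\Gamma_i$ we have $g_R(\xi_i,\xi_i)\to e^{-2A}$ uniformly. For some $\delta_0>0$,
\be
\int_0^T\sup_{\dist(x,L_i)\le\delta_0}|\partial_{\xi_i}g_R|\,dt\to0 .
\ee
\end{enumerate}
\end{thm}

\subsection{{\bf Superposing the Waves}}

\begin{proof}
Choose $\delta_0$ so that the lines are at least $2\delta_0$ apart. We dilate all coordinates by $R$, and undo this at the end. Let $h_i$ be the wave of Theorem~\ref{thm:wave}, moved by a Euclidean motion and a time translation so that it focuses on $R\Gamma_i$. Let $\rho_i$ be the spatial distance to $RL_i$. Set
\be
\bar g=\eta+\textstyle\sum_ih_i .
\ee
At each point, all but at most one of the $h_i$ are $O(R^{-7/2})$, together with their derivatives. So $\bar g$ has property (1) of Theorem~\ref{thm:wave} uniformly in $R$. Fix $v$ larger than twice its coordinate speed of light, and let $r_1=r_0+vT$. Write $B_k$ for the spatial ball of radius $kr_1R$. Let $\chi(x)$ be a dilated cutoff function which equals $1$ on $B_3$ and is supported in $B_4$. All Sobolev norms below are on $\RR^9$.

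\smallskip
\noindent{\it Step 1: the error.} Write $\Ric(\eta+h)=\mathcal R(h)$, where $\mathcal R$ is a smooth function of the $2$-jet. Then $\mathcal R(0)=\mathcal R(h_i)=0$, and
\be
\mathcal R(h'+h'')-\mathcal R(h')-\mathcal R(h'')=\int_0^1\!\!\int_0^1D^2\mathcal R(sh'+s'h'')[h',h'']\,ds\,ds' .
\ee
When we add the $h_i$ one at a time, the intermediate metrics in this formula are uniformly Lorentzian, since they are block diagonal with blocks of fixed sign. So each derivative of $\Ric(\bar g)$ is bounded by a sum of products $|\partial^\alpha h_i||\partial^\beta h_l|$ with $i\ne l$. At each point one factor is $O(R^{-7/2})$. The other has norm $O(R^{1/2})$ in $L^2(B_4)$, by Theorem~\ref{thm:wave}(2). Thus
\be\label{eq:error}
\sup_t\|\Ric(\bar g)\|_{H^6(B_4)}\lesssim R^{-3}.
\ee

\smallskip
\noindent{\it Step 2: the constraints.} Let $\mathcal D$ be the initial data induced by $\bar g$ on $\{t=0\}$, and let $\Phi$ be the constraint map. By (\ref{eq:error}), $\|\chi\Phi(\mathcal D)\|_{H^6}\lesssim R^{-3}$. Given $f=(f_0,J)\in H^6$ supported in $B_4$, put $\phi=-\frac18\Delta^{-1}f_0$ and $Y=\Delta^{-1}J$. Define a correction to the metric and to the second fundamental form by
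\be
Sf=\Big(\phi\,\delta_{ij},\ \partial_iY_j+\partial_jY_i-\tfrac18(\dv Y)\,\delta_{ij}\Big).
\ee
The linearization of $\Phi$ at Euclidean data sends $Sf$ to $f$. For $W=(\phi,Y)$, the Hardy and Hardy-Littlewood-Sobolev inequalities give
\be\label{eq:S}
\|\nabla^2W\|_{H^6}+\|\rho_i^{-1}\nabla W\|_2+\|\rho_i^{-2}W\|_2+R^{-1}\|\nabla W\|_2+R^{-2}\|W\|_2\lesssim\|f\|_{H^6}.
\ee
We solve
\be\label{eq:fixed}
f=-\chi\big(\Phi(\mathcal D+Sf)-f\big)
\ee
in a ball $\|f\|_{H^6}\le CR^{-3}$.

The right side of (\ref{eq:fixed}) consists of $-\chi\Phi(\mathcal D)$ and two kinds of terms, with coefficients that are smooth functions of $\bar g$, $\partial\bar g$ and $\phi$. The first kind is a product of some $\partial^\alpha h_i$ with $W$, $\nabla W$ or $\nabla^2W$. Since $t_iR\to\infty$, Theorem~\ref{thm:wave}(4) gives $|\partial^\alpha h_i|\le o(1)\jp{\rho_i}^{-2}$ at $t=0$. By (\ref{eq:S}), these terms have norm $o(1)\|f\|_{H^6}$. The second kind is quadratic in $W$ and its derivatives. Since $H^6$ is an algebra, these terms have norm $\lesssim R^2\|f\|_{H^6}^2\lesssim R^{-1}\|f\|_{H^6}$. The same estimates hold for differences. So (\ref{eq:fixed}) defines a contraction for large $R$.

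At the fixed point the constraints hold on $B_3$. There they form a second order elliptic system for $W$ with smooth coefficients, so $W$ is smooth in the interior of $B_3$. Multiply $Sf$ by a dilated cutoff function which equals $1$ on $B_2$ and is supported in that interior. We obtain smooth data which satisfy the constraints on $B_2$. By (\ref{eq:S}), the gradient of the metric correction, and the correction to the second fundamental form, are $O(R^{-2})$ in $H^6$.

\smallskip
\noindent{\it Step 3: the evolution.} We use the wave gauge relative to $\bar g$ \cite{CB}. Let $g=\bar g+w$ and $V^\mu=g^{\alpha\beta}(\Gamma^\mu_{\alpha\beta}(g)-\Gamma^\mu_{\alpha\beta}(\bar g))$. We solve
\be\label{eq:reduced}
\Ric(g)-\tfrac12\mathcal L_Vg=(1-\chi)\Ric(\bar g)\qquad\textrm{on }[0,TR]\times\RR^9 .
\ee
At $t=0$ we take $w_{0\mu}=0$, we choose $w_{ij}$ and $\partial_tw_{ij}$ to give the data of Step 2, and we choose $\partial_tw_{0\mu}$ so that $V=0$. These data have compact support, and $\|\partial w(0)\|_{H^6}\lesssim R^{-2}$. Equation (\ref{eq:reduced}) has the form
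\be
g^{\alpha\beta}\partial_\alpha\partial_\beta w=2\chi\Ric(\bar g)+\partial\bar g*\partial w+(\partial^2\bar g+\partial\bar g*\partial\bar g)*w+\partial w*\partial w,
\ee
where $*$ denotes a product whose coefficients are smooth functions of $(\bar g,w)$. Let
\be
\beta(t)=\sum_i\sum_{1\le|\alpha|\le8}\|\jp{\rho_i}\,\partial^\alpha h_i(t)\|_\infty .
\ee
By Theorem~\ref{thm:wave}(3), $\int\beta\,dt$ is bounded independently of $R$.

Let $E(t)\simeq\|\partial w(t)\|_{H^6}$ be the square root of the standard energy. Then $\|w\|_\infty+\|\partial w\|_{W^{1,\infty}}\lesssim E$. Divide the equation by $-g^{00}$ and commute it with up to six spatial derivatives. A term which is linear in undifferentiated $w$ also contains a derivative of some $h_i$, and is estimated using $\|w/\rho_i\|_2\lesssim\|\nabla w\|_2$. The other terms are estimated using (\ref{eq:moser}). As long as $E$ is small, we obtain
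\be
E'\lesssim(\beta+E)E+R^{-3}.
\ee
By Gronwall's inequality and continuity, $w$ exists and is smooth on $[0,TR]$, with
\be\label{eq:w}
\sup_tE\lesssim R^{-2},\qquad\int_0^{TR}\|\partial w\|_\infty\,dt\lesssim R^{-1}.
\ee
The dilated cone, $R\,\cC$, lies in the domain of dependence of $B_2$, and $\chi=1$ on it. By the Bianchi identity and the constraints, $V$ solves a homogeneous linear wave equation there with zero data. So $V=0$ and $\Ric(g)=0$ on $R\,\cC$.

\smallskip
\noindent{\it Step 4: rescaling.} Let $g_R=g_{\mu\nu}(Rt,Rx)\,dx^\mu dx^\nu$, which is vacuum on $\cC$. The integrals in (1)--(3) are invariant under this rescaling, and by (\ref{eq:w}) the contribution of $w$ to each claim tends to zero. Claim (1) is the bound on $\int\beta\,dt$. On $\Omega_\kappa$, for each $i$, either $|t-t_i|\ge\kappa/2$ or $\dist(x,L_i)\ge\kappa/2$. So (2) follows from Theorem~\ref{thm:wave}(2)--(4), and tame convergence follows as well. Finally (3) holds by Theorem~\ref{thm:wave}(5), because $h_i$ is constant in the direction $\xi_i$ and the other waves are far from their axes.
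\end{proof}

\subsection{{\bf The Generators of Cosmological Time}}

Let $\tau_R$ be the $g_R$-distance from $\{t=0\}$. Let $u$ be the unit tangent of any generator at its endpoint, and let $p=-g_R(u,\cdot)$. In the next lemma, all bounds and limits are uniform over all generators.

\begin{lem}\label{lem:gen}
We have $|p|\le C$, where $C$ is independent of $R$. As $R\to\infty$, we have $p\to dt$ at points of $\Omega_\kappa$, for each $\kappa>0$, and $p(\xi_i)\to0$ at points of $\Gamma_i$.
\end{lem}

\begin{proof}
Along a generator, the geodesic equation gives
\be\label{eq:geo}
|dp_\mu/dt|\le C\,|\partial_\mu g_R|\,|p| .
\ee
Generators start orthogonally to $\{t=0\}$, where $g_R\to\eta$, so $p=dt+o(1)$ there. The first claim follows from Theorem~\ref{thm:wires}(1).

Suppose the endpoint lies in $\Omega_\kappa$. The last part of the generator, of duration $s_0=\kappa/(2+2v)$, lies in $\Omega_{\kappa/2}$. On this part, $p$ changes by $o(1)$ by Theorem~\ref{thm:wires}(2). If this part reaches $t=0$, we are done. Otherwise its proper time equals the change in $\tau_R$, which is $s_0+o(1)$ by Lemma~\ref{lem:tame}(1). So the almost constant unit vector $u$ has time component $1+o(1)$, and hence $p=dt+o(1)$.

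Suppose the endpoint lies on $\Gamma_i$. Go back along the generator for a fixed time $s_0<\min(t_i,\delta_0/v)$. We stay within distance $\delta_0$ of $L_i$, and arrive in $\Omega_\kappa$ with $\kappa=\min(s_0,\delta_0)$. There $p(\xi_i)=o(1)$. By (\ref{eq:geo}) and Theorem~\ref{thm:wires}(3), $p(\xi_i)$ changes by $o(1)$ along the way.
\end{proof}

Combining this with Lemma~\ref{lem:curve} gives the two facts we need. They hold in any $N_R(K)$ once $R$ is large. First, if $y$ and $y'$ are the ends of a segment of a wire in $N_R(K)$, of Euclidean length at most $\Lambda$, then
\be\label{eq:short}
\hd_{g_R}(y,y')\le14\Lambda e^{-A}.
\ee
Second, at almost every point of a future causal curve $\sigma=(t,x)$,
\be\label{eq:anti}
|x'|\le C_1(\tau_R\circ\sigma)'\quad\textrm{everywhere},\qquad|x'|\le2(\tau_R\circ\sigma)'\quad\textrm{in }\Omega_\kappa .
\ee
The constant $C_1$ depends on $A$ and on the wires, but not on $\kappa$ or $R$.

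\section{{\bf Proving the Density Theorem}}\label{sect:dense}

Let $(N,g)$ be null compactifiable. Write $X=\bar N$, $d=\hd_g$ and $T_*=\max_X\tau$. Fix $\eps\in(0,1/10)$ and let $\omega=\eps^2$. We will construct a vacuum space-time within timed-Hausdorff distance $C\eps(1+\diam X)$ of $X$, where $C$ is universal.

The plan is as follows. We replace $X$ by finitely many world lines and links. Each of them becomes a long bar in $\RR^9$ which is filled with wires, so that at each time the whole bar behaves like a single point. Where two bars cross, their wires miss one another by a gap of size $\eps/2$. One extra wire bridges this gap, exactly at the time when the two curves meet in $X$.

\subsection{{\bf Approximating a Space-Time by a Network}}

Fix a smooth future timelike vector field on $N$. Its integral curves are inextendible, so $\tau\to0$ along them towards the past. For $q\in N$, let $c_q:[0,\infty)\to X$ be the integral curve ending at $q$. We parametrize it by $\tau$ on $(0,\tau(q)]$, extend it continuously to $0$, and make it constant after $\tau(q)$. These curves are $1$-Lipschitz, and $c_q(s)$ is continuous in $q$ for each $s>0$. So $q\mapsto c_q$ is continuous for the uniform distance.

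\begin{defn}\label{defn:network}
A {\bf network} consists of finitely many world lines, $a=1,\dots,m$, and links, $\ell=1,\dots,m'$. A {\bf world line} is a curve $c_a=c_{q_a}$ with lifetime $T_a=\tau(q_a)$. A {\bf link} has two {\bf ends}, $(a,s)$ and $(b,s')$, where $a\ne b$, $0<s<s'$, $s\le T_a$ and $s'\le T_b$. It has lifetime $T_\ell=s'$, and comes with a $1$-Lipschitz curve $c_\ell:[0,\infty)\to X$, constant after $T_\ell$, such that
\be\label{eq:meet}
c_\ell(s)=c_a(s),\qquad c_\ell(s')=c_b(s'),
\ee
and
\be\label{eq:close}
d(c_\ell(r),c_a(r))\le\omega,\qquad d(c_\ell(r),c_b(r))\le\omega\qquad\textrm{for }0\le r\le T_\ell .
\ee
The metric graph $\cG$ consists of the intervals $\{a\}\times[0,T_a]$ and, for each link, an edge of length $s'-s$ joining its ends.
\end{defn}

\begin{lem}\label{lem:network}
There is a network, with some of its world lines marked, such that the following hold.
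\begin{enumerate}
\item The points $q_a$ with $a$ marked are $\eps$-dense in $X$.
\item If $a$ and $b$ are marked, then $d_\cG((a,T_a),(b,T_b))\le d(q_a,q_b)+\eps$.
\item Every point $(a,s)$ is within distance $3\eps$ in $\cG$ of some $(b,T_b)$ with $b$ marked.
\end{enumerate}
\end{lem}

\begin{proof}
Any zigzag in $N$ between points $c_a(s)$ and $c_b(s')$ can be added to a network as follows. Cut it into at least two short causal segments, and add a world line ending at each cut point. For each segment add a link, whose curve follows the integral curve up to the lower endpoint and then follows the segment. If the segments are short enough, (\ref{eq:close}) holds by the continuity of $q\mapsto c_q$. This creates a path in $\cG$ whose length is the null length of the zigzag.

Start with a finite set of marked points in $N$ such that every point of $X$ is at distance less than $\eps$ from one of them. Add an almost optimal zigzag between each pair. This gives (1) and (2), which persist when more zigzags are added.

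For each world line $a$ constructed so far, and each positive $s$ among $T_a,T_a-2\eps,T_a-4\eps,\dots$, add a zigzag of null length less than $\eps$ from $c_a(s)$ to a marked point. The top of every new world line is within distance $\eps$ of a marked point in $\cG$. Repeat this step for the new world lines, omitting $s=T_a$, and continue in this way. From this point on, each generation has lifetimes at least $\eps$ smaller than those of its parents. So the process stops after finitely many steps, and then (3) holds.
\end{proof}

\subsection{{\bf Building the Vacuum Space-Time}}

We use $\nu$ to denote either a world line or a link. Let $e_1,\dots,e_9$ be the standard basis of $\RR^9$. Choose a multiple $D$ of $\eps$ with $D\ge T_*+3$, and set
\be
H=10D,\qquad \mathbf v=\tfrac\eps2(e_4+e_5+e_6),\qquad z_{\ell a}=\ell He_1+aH(e_2+e_3).
\ee
Each $\nu$ is given a {\bf hub}, $o_\nu$, and a {\bf skeleton}, $\Sigma_\nu$, made of segments which start at the hub and are parallel to coordinate axes.
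\begin{itemize}
\item For a world line $a$, the hub is $o_a=aH(e_2+e_3)$. The skeleton is the segment from $o_a$ to $o_a+m'He_1$. It contains all the points $z_{\ell a}$.
\item For a link $\ell$ with ends on $a$ and $b$, the hub is $o_\ell=\ell He_1+bHe_2+aHe_3+\mathbf v$. The skeleton consists of the segments from $o_\ell$ to $z_{\ell a}+\mathbf v$ and to $z_{\ell b}+\mathbf v$. These are parallel to $e_2$ and $e_3$.
\end{itemize}
The {\bf bar} of $\nu$ is $B_\nu=\Sigma_\nu+[-D,D]^9$. The {\bf lines of $\nu$} are the lines parallel to coordinate axes which pass through points of
\be
o_\nu+\big(\eps{\mathbb Z}^9\cap[-D,D]^9\big).
\ee
Whenever $\ell$ has an end on $a$, we have a {\bf zone}, $Z_{\ell a}=z_{\ell a}+(-3D,3D)^9$. The zones are pairwise disjoint, and $Z_{\ell a}$ meets only the bars $B_\ell$ and $B_a$. Outside the zones, distinct bars are at least $2D$ apart.

Let $S_0$ be the union, over all world lines $a$, of the lines of $a$ and the part of $B_a$ outside the zones. Define $S_1$ in the same way using the links. We claim that
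\be\label{eq:gap}
\dist(S_0,S_1)\ge\eps/2 .
\ee
Indeed, along any two lines parallel to coordinate axes, one of $x_4,x_5,x_6$ is constant on both. For a line in $S_0$ and a line in $S_1$, the two constants differ by at least $\eps/2$. A line of $a$ parallel to $e_1$ can come within distance $D$ of $B_\ell$ only near an end of $\ell$ on $a$, and the nearby part of $B_\ell$ lies in $Z_{\ell a}$. The other lines of $a$ lie in $\{|x_1|\le D\}$, far from every $B_\ell$. In the same way, the lines of $\ell$ parallel to $e_2$ or $e_3$ come near the bars of world lines only inside the two zones of $\ell$. The other lines of $\ell$ satisfy $|x_2-x_3|\ge8D$, so they are far from every $B_a$. This proves (\ref{eq:gap}).

Let $t_0>0$ be less than a quarter of $\omega$, of every lifetime, and of the time of every end. Let $\cT$ consist of $t_0$, the times of the ends, and the multiples of $\eps$ in $(0,T_*+1)$. We use two kinds of wires:
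\begin{itemize}
\item the wires $\{t\}\times L$, where $t\in\cT$ and $L$ is a line of some $\nu$;
\item for each end $(a,s)$ of each link $\ell$, the {\bf contact wire} $\{s\}\times(z_{\ell a}+\RR\mathbf v)$.
\end{itemize}
Let $\Lambda$ be the diameter of the union of the bars. Choose $\delta_1<\min(t_0/4,\eps/32)$ and then $A$ so that
\be\label{eq:beta}
\eps_1:=2\delta_1+14\Lambda e^{-A}<\eps/(6m'+12).
\ee
Translate each wire in space by a generic vector of length at most $\delta_1$, so that their lines become pairwise disjoint.

Apply Theorem~\ref{thm:wires} with $T=T_*+1$ and with $r_0$ so large that all the bars lie in $\{|x|<r_0\}$. Define
\be
K_\nu=\{T_\nu+\omega\}\times\{x:\,\dist(x,\Sigma_\nu)\le1\},\qquad N_R=\bigcup_\nu N_R(K_\nu).
\ee
Write $\hd_R$ for the null distance of $N_R$. The Minkowski past of $K_\nu$ in $\{t>0\}$ is
\be
O_\nu=\{0<t<T_\nu+\omega,\ \dist(x,\Sigma_\nu)<1+T_\nu+\omega-t\}.
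\ee
By Lemma~\ref{lem:tame}, each compact subset of $O_\nu$ lies in $N_R(K_\nu)$ for large $R$. Conversely, on $N_R(K_\nu)$ we have
\be\label{eq:outer}
\dist(x,\Sigma_\nu)\le1+T_\nu+\omega-t+o(1).
\ee
In particular $x\in B_\nu$ there. For $0<s\le T_a$, set $\iota(a,s)=(s,o_a)\in N_R$.

\subsection{{\bf The Upper Bound on Distances}}

\begin{lem}\label{lem:upper}
For large $R$ and marked $a$ and $b$,
\be\label{eq:upper}
\hd_R(\iota(a,T_a),\iota(b,T_b))\le d(q_a,q_b)+2\eps .
\ee
Moreover, the points $\iota(a,T_a)$ with $a$ marked are $20\eps$-dense in $N_R$.
\end{lem}

\begin{proof}
Let
\be
Q_\nu=\{t_0\le t\le T_\nu+\omega-t_0,\ \dist(x,\Sigma_\nu)\le1+T_\nu+\omega-t-t_0/2\}.
\ee
This set and its spatial $\delta_1$-neighborhood are compact subsets of $O_\nu$. By Lemma~\ref{lem:tame}(3), the $\hd_R$-distance between the ends of a vertical or horizontal segment in that neighborhood is at most its Euclidean length plus $o(1)$. By (\ref{eq:short}), a segment in $Q_\nu$ which lies on one of the untranslated wires costs at most $\eps_1+o(1)$, whatever its length. We call such a segment {\bf free}.

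Consider a link $\ell$ with ends $(a,s)$ and $(b,s')$. At time $s$ we travel from $o_a$ to $z_{\ell a}$, then along the contact wire to $z_{\ell a}+\mathbf v$, and then to $o_\ell$. We move vertically to time $s'$, and return in the same way to $o_b$. This uses six free segments, so
\be
\hd_R(\iota(a,s),\iota(b,s'))\le s'-s+6\eps_1+o(1).
\ee
A shortest path in $\cG$ uses each edge at most once. So for large $R$, by (\ref{eq:beta}),
\be\label{eq:iota}
\hd_R(\iota(a,s),\iota(b,s'))\le d_\cG((a,s),(b,s'))+\eps
\ee
whenever $t_0\le s\le T_a$ and $t_0\le s'\le T_b$. This proves (\ref{eq:upper}).

Now take any point of $N_R(K_\nu)$. If its time is less than $2t_0$, move along a timelike curve towards $K_\nu$ until time $2t_0$. Then move down by $t_0$. By (\ref{eq:outer}) we are now in $Q_\nu$. Move down further to the nearest time $t\in\cT$ with $t\le T_\nu$. These moves cost at most $3\eps$ in total.

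Our position $x$ has a nearest segment $I$ in $\Sigma_\nu$. Round the eight coordinates of $x-o_\nu$ transverse to $I$ towards zero, to multiples of $\eps$. This costs at most $3\eps$ and puts us on a line of $\nu$ parallel to $I$. Follow that line until the remaining coordinate of $x-o_\nu$ is zero. Then set the other eight coordinates to zero, one at a time. None of these moves increases the distance to $I$, so we stay in $Q_\nu$. We reach $(t,o_\nu)$ after nine free segments.

If $\nu$ is a link, let $b$ be the world line of its upper end, so that $T_b\ge T_\nu$. Two more free segments and a horizontal segment of length $|\mathbf v|<\eps$ take us to $(t,o_b)$. In either case we finish using (\ref{eq:iota}) and Lemma~\ref{lem:network}(3).
\end{proof}

The proof also shows that $N_R$ is connected. By Lemma~\ref{lem:cnc}, it is a causally-null-compactifiable vacuum space-time.

\subsection{{\bf The Lower Bound on Distances}}

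It remains to show that we have not created any unintended shortcuts. A path may jump across the gap between two bars at the wrong time. But this costs about $\eps$, while the two curves are only $\omega=\eps^2$ apart in $X$.

\begin{lem}\label{lem:lower}
For all world lines $a$ and $b$, as $R\to\infty$,
\be
d(q_a,q_b)\le(1+49\eps)\,\hd_R(\iota(a,T_a),\iota(b,T_b))+o(1).
\ee
\end{lem}

\begin{proof}
By (\ref{eq:gap}), there is a smooth function $\varphi:\RR^9\to[0,1]$ with $|\nabla\varphi|\le8/\eps$ which equals $0$ within distance $\eps/8$ of $S_0$ and equals $1$ within distance $\eps/8$ of $S_1$. Fix
\be
0<\kappa\le\min\big(\eps/32,\ \eps^2/(32C_1)\big),
\ee
where $C_1$ is the constant in (\ref{eq:anti}). Take $R$ so large that (\ref{eq:anti}) holds and $|\tau_R-t|<\min(\kappa,\omega)$.

Let $f:X\to\RR$ be $1$-Lipschitz, and let $f_\nu=f\circ c_\nu$. We define a function $F$ on $N_R$. A point whose position is outside the zones lies in exactly one $N_R(K_\nu)$, and there we set $F=f_\nu(\tau_R)$. When the position lies in $Z_{\ell a}$, we set
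\be\label{eq:F}
F=f_a(\tau_R)+\varphi(x)\,G,\qquad G=(f_\ell-f_a)\big(\min(\tau_R,\,T_\ell+2\omega)\big).
\ee
These definitions agree near the boundary of the zone. Indeed, near a boundary point in $N_R(K_a)$ we have $\varphi=0$. Near a boundary point in $N_R(K_\ell)$ we have $\varphi=1$ and $\tau_R<T_\ell+2\omega$. So $F$ is locally Lipschitz.

Let $\sigma$ be a future causal curve in $N_R$, and write $\dot\tau=(\tau_R\circ\sigma)'$. For a fixed value of $\varphi$, formula (\ref{eq:F}) is $1$-Lipschitz in $\tau_R$. So almost everywhere
\be
|(F\circ\sigma)'|\le\dot\tau+|G|\,|\nabla\varphi|\,|x'|,
\ee
where the last term appears only in the zones. There are three cases for that term.
\begin{itemize}
\item In $\Omega_\kappa$ we have $|G|\le3\omega$ by (\ref{eq:close}). By (\ref{eq:anti}) the term is at most $3\omega\cdot(8/\eps)\cdot2\dot\tau=48\eps\dot\tau$.
\item Within distance $\kappa$ of a wire which is not a contact wire, $\nabla\varphi=0$.
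\item The $\kappa$-neighborhood of the contact wire of an end $(a,s)$ of $\ell$ meets only the zone $Z_{\ell a}$. In it $|\tau_R-s|\le2\kappa$, so $|G|\le4\kappa$ by (\ref{eq:meet}). By (\ref{eq:anti}) the term is at most $4\kappa\cdot(8/\eps)\cdot C_1\dot\tau\le\eps\dot\tau$.
\end{itemize}
Summing over the pieces of a zigzag, we see that $F$ is $(1+49\eps)$-Lipschitz for $\hd_R$. The hubs $o_a$ lie outside the zones, so $F(\iota(a,T_a))=f(q_a)+o(1)$. Taking $f=d(q_a,\cdot)$ proves the lemma.
\end{proof}

We now prove Theorem~\ref{thm:dense}.

\begin{proof}
Take $R$ large, and let $a$ run over the marked world lines. The points $q_a$ are $\eps$-dense in $X$, and the points $\iota(a,T_a)$ are $20\eps$-dense in $\bar N_R$. Their times differ by $o(1)$ by Lemma~\ref{lem:tame}(1). By Lemmas~\ref{lem:upper} and~\ref{lem:lower}, their mutual distances differ by at most $50\eps(1+\diam X)$. Lemma~\ref{lem:nets} gives
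\be
d_{\tau-H}\big((\bar N_R,\hd_R,\tau_R),(X,d,\tau)\big)\le250\,\eps\,(1+\diam X).
\ee
Since $\eps$ is arbitrary, the theorem follows, and so does Corollary~\ref{cor:closed}.
\end{proof}

\section{{\bf Final Remarks and Open Questions}}\label{sect:open}

\begin{rmrk}
Theorem~\ref{thm:dense} also holds with $N_j$ of any fixed dimension greater than ten. Taking the product with a flat torus of diameter $\delta$ preserves the vacuum equations, the cosmological time and the hypothesis of Galloway's theorem. It changes null distances by at most $\delta$.
\end{rmrk}

\begin{rmrk}
There is no timed-Hausdorff precompactness theorem for ten dimensional vacuum space-times under bounds on the diameter and the cosmological time alone. To see this, approximate the products $(0,1)\times{\mathbb S}^k$ and let $k\to\infty$.
\end{rmrk}

\begin{quest}
Does Theorem~\ref{thm:dense} hold with $N_j$ of dimension $3+1$? Does it hold with compact Cauchy surfaces? Theorem~\ref{thm:unstable} provides short lines in dimension $3+1$. The missing ingredient is a superposition theorem for Einstein-Rosen waves with different axes, whose interaction is much stronger than the error in (\ref{eq:error}).
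\end{quest}

\begin{quest}
In both of our constructions the metric tensors converge to a vacuum metric outside sets of arbitrarily small volume. The null distance is sensitive to those sets because a zigzag can follow a single curve. Is there a definite variant of the null distance which ignores such sets, and for which the stability conjecture of \cite{SS} is true? We have not studied the intrinsic flat and metric measure notions proposed in \cite{SS}. When they are defined using the null distance, they should be tested on the examples of Theorem~\ref{thm:unstable}.
\end{quest}

\end{document}
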